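# Even unimodular lattices from projective planes: existence and optimal minimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basak constructed even unimodular lattices of rank $2q(q+1)$ with $\mathrm{PGL}_3(q)$ symmetry for a conjecturally infinite set of primes $q$. They have minimum at most 4, and the first is the Leech lattice. For every prime power $q$ and every $m$, we decide whether $m$ copies of the $q(q+1)$-dimensional deleted permutation representation carry an invariant even unimodular lattice. We find the largest possible minimum exactly for $m=2$ and asymptotically for $m=4$. In particular, for every odd power $q$ of 3 there is such a lattice of rank $2q(q+1)$ and minimum $4\sqrt{q/3}$, and this is optimal.

## 1. Introduction

Throughout, $q=p^t$ is a prime power and $n=q^2+q+1$. The norm of a vector $v$ is $|v|^2=(v,v)$, and $\min\Lambda$ is the least norm of a nonzero vector of a lattice $\Lambda$.

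For a projective plane $\Pi$ of order $q$, let $V$ be the space of real functions on its points with sum zero. It has dimension $q(q+1)$, and the collineation group $\operatorname{Aut}\Pi$ acts faithfully on it. Taking $\Pi=\mathbb P^2(\mathbb F_q)$, let $\mathcal M(q,m)$ be the class of positive definite even unimodular lattices $\Lambda$ with an isometric action of $\mathrm{PGL}_3(q)$ such that $\Lambda\otimes\mathbb R\cong V^{\oplus m}$.

### Previous results

For primes $q\equiv3\pmod 4$, Basak [Ba] built a $\sqrt{-q}$-modular Lorentzian Hermitian lattice from $\mathbb P^2(\mathbb F_q)$. If moreover $n$ is a norm from $\mathbb Q(\sqrt{-q})$, or equivalently a sum of two squares, he obtained a lattice $M_q\in\mathcal M(q,2)$. The lattice $M_3$ is the Leech lattice. The recent paper of Basak and McCammond [BM, Remark 13.7] records the result in the same form, and I know of no stronger one. Invariant lattices in a single copy of the deleted permutation module of a doubly transitive group were studied by Abdukhalikov [Ab].

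Basak's theorem has two limitations.

- The family is known to be infinite only under conjectures such as Schinzel's Hypothesis H.
- We always have $\min M_q\le4$, because the difference of two of his point vectors has norm 4 in $M_q$.

### New results

**Theorem A.** *The class $\mathcal M(q,m)$ is nonempty if and only if*
$$4\mid m,\qquad\text{or}\qquad m\text{ is even and }n\text{ is a sum of two squares.}\tag{$*$}$$

Let $\beta(q)$ be the largest minimum of a positive definite integral lattice of rank 2 and determinant $q$. By reduction theory,
$$\beta(q)=\max\{a:\ a,b,c\in\mathbb Z,\ ac-b^2=q,\ 0\le 2b\le a\le c\}.$$

**Theorem B.** *Suppose $n$ is a sum of two squares. Then the largest minimum of a lattice in $\mathcal M(q,2)$ is exactly $2\beta(q)$. This number is at most $4\sqrt{q/3}$, and is asymptotic to $4\sqrt{q/3}$ as $q\to\infty$.*

**Corollary C.** *For every $q=3^t$ with $t$ odd, $\mathcal M(q,2)$ contains a lattice of minimum exactly $4\sqrt{q/3}$.*

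Thus the Leech lattice begins an unconditionally infinite family of rank $2q(q+1)$ with unbounded, optimal minimum. Here are some values.

| $q$ | 3 | 8 | 27 | 47 | 59 | 71 | 131 | 243 |
|---|---|---|---|---|---|---|---|---|
| rank | 24 | 144 | 1512 | 4512 | 7080 | 10224 | 34584 | 118584 |
| minimum of Basak's $M_q$ | 4 | – | – | ≤4 | ≤4 | ≤4 | ≤4 | – |
| optimal minimum | 4 | 6 | 12 | 14 | 14 | 16 | 24 | 36 |

In twice the rank, no arithmetic condition is needed.

**Theorem D.** *The largest minimum of a lattice in $\mathcal M(q,4)$ is at most $2\sqrt{2q}$. It is asymptotic to $2\sqrt{2q}$ as $q\to\infty$ through all prime powers. It equals $2\sqrt{2q}$ when $q=2^t$ with $t\ge5$ odd.*

The constructions behind these results work for **every** projective plane $\Pi$ of order $q$, Desarguesian or not. They give the same minima and are invariant under all of $\operatorname{Aut}\Pi$. Section 7 also extends Basak's Lorentzian modular lattices to all planes of order $p^t$ with $t$ odd.

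Optimality always means optimality within $\mathcal M(q,m)$; no packing record is claimed. We do not decide whether infinitely many *primes* satisfy Basak's condition.

### Method and credit

To a small lattice $B$ of rank $m$ we attach a lattice $U(B)$ of rank $mq(q+1)$. We embed it in an invariant even unimodular lattice (§3) and compute the minimum of its even overlattices (§4). We then show that every member of $\mathcal M(q,m)$ contains some $U(B)$ (§5).

Varying $B$ is in the spirit of Chapman's twisting by ideal classes [Ch]. The count along a pencil of lines in §4 adapts the standard method for bounding weights in the dual code of a plane; see [BI]. The gluing arguments are classical [CS, Ch. 4]; compare also Lander's self-dual codes from designs [La].

## 2. Preliminaries

Let $\Pi$ be any projective plane of order $q$, with point set $P$, and put $r=\sqrt q$. We identify a point $x$ or a line $k$ with its indicator vector in $\mathbb R^P$. The incidence map $(Nv)(k)=\sum_{x\in k}v(x)$ satisfies
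$$N^{T}N=qI+J,\qquad NN^{T}=qI+J,$$
where $J$ is the all-ones matrix.

Let $A\subset V$ be the lattice spanned by the differences of points. It is the even root lattice of type $A_{n-1}$, of determinant $n$. Let $A'\subset A$ be the lattice spanned by the differences of lines. Then $A'$ is isometric to $rA$. The inner products on $A$ generate $\mathbb Z$, and those on $A'$ generate $q\mathbb Z$.

Let $E$ be a Euclidean space of dimension $m$, with trivial group action. We view $V\otimes E$ as the space of functions $P\to E$ with sum zero. Write $B^*$ for the dual of a lattice $B$. Call a full lattice $B\subset E$ **admissible** if
$$qB^*\subset B\subset B^*.$$
Equivalently, both $B$ and $rB^*$ are integral. In that case $\det B$ is a power of $p$. Define
$$\mu(B)=\min\{\min B,\ q\min B^*\}\in\mathbb Z_{>0},\qquad U(B)=A\otimes B+A'\otimes B^*.$$

Each summand of $U(B)$ is isometric to the tensor product of $A$ with an integral lattice, so it is even. The two summands pair integrally. Hence $U(B)$ is an even $\operatorname{Aut}\Pi$-invariant lattice.

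It contains vectors of norms $2\min B$ and $2q\min B^*$. Since $\det B\det B^*=1$, we get
$$\min U(B)\le2\mu(B),\qquad \mu(B)\le\sqrt{q\min B\min B^*}\le\gamma_m\sqrt q.\tag{1}$$
Here $\gamma_m$ is Hermite's constant, with $\gamma_2=2/\sqrt3$ and $\gamma_4=\sqrt2$ [CS, Ch. 1].

**Lemma 2.1.** *Let $\sharp$ be an inclusion-reversing involution on the full lattices of a space, such as $X\mapsto cX^*$. If $U\subset U^\sharp$ and $Z=Z^\sharp$, then $W=U+(Z\cap U^\sharp)$ satisfies $U\subset W=W^\sharp\subset U^\sharp$. If $\sharp$ is ordinary duality and $U,Z$ are even, then $W$ is even.*

*Proof.* The involution exchanges sums and intersections. So $W^\sharp=U^\sharp\cap(Z+U)$, which equals $W$ by the modular law. In the last case, $W$ is a sum of two even lattices that pair integrally. ∎

**Lemma 2.2.** *If $n$ is a sum of two squares, then $t$ is odd. If $t$ is odd, then $p$ is a square modulo every prime dividing $n$.*

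*Proof.* Suppose $t$ is even. If $p$ is odd, then $n\equiv3\pmod4$. If $p=2$, then $q\equiv1\pmod3$ and so $n\equiv3\pmod9$. In neither case is $n$ a sum of two squares. The second claim follows from $q\equiv(q+1)^2\pmod n$. ∎

## 3. Unimodular overlattices

For a prime $\ell$, write $X_\ell=X\otimes\mathbb Z_\ell$. Note that $n$ is odd and prime to $p$. If $B$ is admissible and $\ell\ne p$, then $B_\ell$ is unimodular and $U(B)_\ell=A_\ell\otimes B_\ell$.

**Lemma 3.1.** *Let $B$ be admissible of rank $m$, and let $\ell^e$ exactly divide $n$, with $e\ge1$. Every unimodular overlattice of $U(B)_\ell$ is $\operatorname{Aut}\Pi$-invariant. If $e$ is even, one exists. If $e$ is odd, one exists if and only if $m$ is even and $(-1)^{m/2}\det B$ is a square modulo $\ell$.*

*Proof.* The group $A^*/A$ is cyclic of order $n$. It is generated by the class of $x-\frac1n\mathbf 1$, a vector of norm $1-1/n$, and this class does not depend on the point $x$.

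Hence the discriminant group of $U(B)_\ell$ is $B_\ell/\ell^eB_\ell$, with trivial group action and pairing $-(b,b')/n$. This proves invariance. It also shows that unimodular overlattices correspond to lattices $\Gamma$ with
$$\ell^eB_\ell\subset\Gamma=\ell^e\Gamma^*\subset B_\ell .$$
For even $e$, take $\Gamma=\ell^{e/2}B_\ell$.

For odd $e$, such a $\Gamma$ exists if and only if there is a lattice $\Gamma_1$ with $\ell B_\ell\subset\Gamma_1=\ell\Gamma_1^*\subset B_\ell$. Given $\Gamma_1$, take $\Gamma=\ell^{(e-1)/2}\Gamma_1$. Given $\Gamma$, apply Lemma 2.1 with $X^\sharp=\ell X^*$, $U=\ell B_\ell$ and $Z=\ell^{-(e-1)/2}\Gamma$.

Finally, $\Gamma_1$ exists exactly when the nondegenerate quadratic space $B/\ell B$ over $\mathbb F_\ell$ is hyperbolic. That is the stated condition. ∎

**Proposition 3.2.** *Assume $(*)$, and let $B$ be admissible of rank $m$. If $t$ is even, assume also that $B\otimes\mathbb Q$ has an orthonormal basis. Then $U(B)$ lies in an $\operatorname{Aut}\Pi$-invariant even unimodular lattice of $V\otimes E$.*

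*Proof.* It suffices to find an invariant even unimodular overlattice of each $U(B)_\ell$, equal to $U(B)_\ell$ for almost all $\ell$.

*Primes $\ell\nmid pn$.* Here $U(B)_\ell$ is already unimodular.

*Primes $\ell\mid n$.* The number $\det B$ is a square modulo $\ell$, by Lemma 2.2 if $t$ is odd and by hypothesis if $t$ is even. If $\ell$ divides $n$ to an odd power, then $(-1)^{m/2}$ is a square modulo $\ell$ by $(*)$. So Lemma 3.1 applies. Evenness is automatic because $\ell$ is odd.

*The prime $p$.* The space $B\otimes\mathbb Q_p$ has an orthogonal basis $e_1,\dots,e_m$ such that, for each $i$, either $(e_i,e_i)$ or $q(e_i,e_i)$ is a unit. For even $t$ this holds by hypothesis. For odd $t$, rescale any orthogonal basis.

Put $Z_i=A_p\otimes e_i$ in the first case and $Z_i=A'_p\otimes e_i$ in the second. Each $Z_i$ is isometric to $A_p$ with its form multiplied by a unit. So $Z=Z_1\perp\dots\perp Z_m$ is invariant, even and unimodular. Now apply Lemma 2.1 to $U(B)_p$ and $Z$. ∎

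## 4. The minimum

The next theorem uses neither a group action nor unimodularity.

**Theorem 4.1.** *Let $q\ge7$, and let $B$ be admissible with $\mu=\mu(B)\le q/4+1$. Every even lattice $\Lambda$ with $U(B)\subset\Lambda\subset V\otimes E$ satisfies*
$$2\mu\left(1-1/\sqrt q\right)<\min\Lambda\le2\mu .$$
*If also $\mu^2\le2q$, then $\min\Lambda=2\mu$.*

*Proof.* The upper bound is (1). Suppose $v\in\Lambda$ has norm $\nu$ with $0<\nu<2\mu$. Since $\Lambda$ is even, $\nu\le2\mu-2$. Pairing $v$ with the generators of $U(B)$ gives
$$v(x)-v(y)\in B^*,\qquad Nv(k)-Nv(k')\in B\tag{2}$$
for all points $x,y$ and lines $k,k'$. The function $Nv$ has sum zero and norm $q\nu$.

Steps 1 and 2 show that $v$ itself takes values in $B^*$ and that $Nv$ takes values in $B$. Steps 3 and 4 then bound $\nu$ from below.

**Step 1: subtracting small constants.** Choose a point $x_0$ minimizing $|v(x_0)|$ and a line $k_0$ minimizing $|Nv(k_0)|$. Put
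$$f=v-v(x_0),\qquad g=Nv-Nv(k_0),\qquad \sigma=\sum_xf(x),\qquad\tau=\sum_kg(k).$$
By (2), $f$ takes values in $B^*$ and $g$ takes values in $B$. We claim that
$$|\sigma|^2<n,\qquad|\tau|^2<qn.\tag{3}$$

Let $s=|\sigma|^2/n=n|v(x_0)|^2$. Then $s\le\nu$ and $\sum|f(x)|^2=\nu+s$. Nonzero values of $f$ have length at least $\sqrt{\mu/q}$. Therefore
$$\sqrt{ns}=|\sigma|\le\sum|f(x)|\le\sqrt{q/\mu}\,(\nu+s).$$
Suppose $s\ge1$. The function $(2\mu-2+s)^2/s$ decreases for $1\le s\le2\mu-2$, so
$$n\mu/q\le(\nu+s)^2/s\le(2\mu-1)^2 .$$
But $n\mu/q>(q+1)\mu\ge(4\mu-3)\mu\ge(2\mu-1)^2$, a contradiction. Thus $s<1$.

The function $Nv/r$ also has norm $\nu$, and its distinct values are also at least $\sqrt{\mu/q}$ apart. The same argument therefore gives the bound on $\tau$.

**Step 2: the constants vanish.** The functions $Nf-g$ and $N^Tg-qf$ are constant. Write
$$Nf=g+c,\qquad N^Tg=qf+b.$$
By admissibility, $c\in B^*$ and $b\in B$. Applying $N^T$ to the first equation and $N$ to the second gives
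$$\sigma=(q+1)c+b,\qquad\tau=qc+(q+1)b.\tag{4}$$
Consider the integer
$$D=q|c|^2+2(q+1)(b,c)+|b|^2 .$$
Expanding (4) gives
$$|\sigma|^2=D+n|c|^2,\qquad|\tau|^2=qD+n|b|^2.\tag{5}$$
In particular, $qD/n=q\sum|f(x)|^2-q\nu-q|c|^2$ is an integer. Since $\gcd(q,n)=1$, we have $n\mid D$. Also $D<n$ by (3) and (5).

Solving (4) gives $nc=(q+1)\sigma-\tau$ and $nb=(q+1)\tau-q\sigma$. By (3),
$$|c|<\frac{q+1+r}{\sqrt n},\qquad|b|<\frac{r(q+1+r)}{\sqrt n}.$$
We have $q|c|^2+|b|^2\ge2r|b||c|$ and $n=(q+1-r)(q+1+r)$. Hence
$$D\ge-2(q+1-r)|b||c|>-2r(q+1+r)\ge-n.$$
The last inequality is equivalent to $3r\le q+1$, which holds for $q\ge7$. So $D=0$.

Now (3) and (5) give $|c|^2<1$ and $|b|^2<q$. Consequently
$$2(q+1)\,|(b,c)|=q|c|^2+|b|^2<2q .$$
The integer $(b,c)$ must be zero, and then $b=c=0$. So $\sigma=\tau=0$, which means $f=v$ and $g=Nv$.

**Step 3: counting along a pencil.** Put $F=rv$ and $G=Nv$. By Step 2:

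- $NF=rG$, $N^TG=rF$, and $\sum|F(x)|^2=\sum|G(k)|^2=q\nu$;
- each $|F(x)|^2$ and each $|G(k)|^2$ is zero or an integer at least $\mu$;
- each $(F(x),G(k))$ lies in $r\mathbb Z$.

We use only these properties from now on, and they are symmetric in points and lines. Let $\alpha\ge\mu$ be the least nonzero number among the $|F(x)|^2$ and $|G(k)|^2$. Passing to the dual plane if necessary, assume $\alpha=|F(x)|^2$ for a point $x$.

For each of the $q+1$ lines $k$ through $x$, put
$$j_k=\frac{(F(x),G(k))}{r}\in\mathbb Z,\qquad d_k=\sqrt\alpha\,|rG(k)-F(x)|-\alpha .$$
Since $N^TG=rF$, we have $\sum_{k\ni x}j_k=\alpha$.

For every point $y$ we have $|F(y)|^2\ge\sqrt\alpha\,|F(y)|$. The sum of $F$ over $k\setminus\{x\}$ is $rG(k)-F(x)$, and these sets partition $P\setminus\{x\}$. The triangle inequality gives
$$q\nu\ge(q+2)\alpha+\sum_{k\ni x}d_k.\tag{6}$$

If $G(k)=0$, then $d_k=j_k=0$. Otherwise, with $y_k=\sqrt\alpha\,|G(k)|$,
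$$y_k\ge\max\{\alpha,\ r|j_k|\},\qquad d_k\ge ry_k-2\alpha\ge(r-2)y_k .\tag{7}$$
In both cases $d_k\ge0$ and $d_k\ge(q-2r)j_k$. So (6) yields $q\nu\ge(2q-2r+2)\alpha$, and hence
$$\nu>2\alpha(1-1/r).\tag{8}$$
Since $\alpha\ge\mu$, this proves the general lower bound.

**Step 4: the exact value.** Assume $\mu^2\le2q$. We show that $\nu>2\mu-2$, which is a contradiction.

If $\mu\le r$, this follows from (8). If $\alpha\ge\mu+1$, it also follows from (8), because $(\mu+1)/r\le\sqrt2+1/\sqrt7<2$. So assume $\alpha=\mu>r$.

Put $\kappa=\min\{(r-2)\mu,\ q-\mu\}\ge0$. We claim that $d_k\ge\kappa j_k$ for all $k\ni x$.

- If $j_k\le0$, this follows from $d_k\ge0$.
- If $j_k=1$, then (7) gives $d_k\ge(r-2)\mu$.
- If $j_k\ge2$, then (7) gives $d_k\ge qj_k-2\mu\ge(q-\mu)j_k$.

By (6), $q\nu\ge(q+2+\kappa)\mu$. It therefore suffices to show that $\kappa>q-2-2q/\mu$.

For the value $q-\mu$, this follows from $\mu\le2q/\mu$. For the other value,
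$$(r-2)\mu-\Big(q-2-\frac{2q}\mu\Big)=2+(\mu-r)\Big(r-2-\frac{2r}\mu\Big)>2+(\mu-r)(r-4).$$
The right side is positive if $r\ge4$. It is also positive if $r<4$, since then $0<\mu-r\le(r-2)^2/4<1$ and $r-4>-2$. ∎

## 5. Every invariant lattice contains some $U(B)$

In this section $\Pi=\mathbb P^2(\mathbb F_q)$. Let $R$ be the image of the group ring $\mathbb Z[\mathrm{PGL}_3(q)]$ in $\operatorname{End}(\mathbb R^P)$. Points and lines are regarded as column vectors.

**Lemma 5.1.** *For all points $x,y$ and lines $k,k'$, the operator $(k-k')(x-y)^T$ lies in $R$.*

*Proof.* For a point $z$ on a line $k$, let $S(z,k)\in R$ be the sum of the $q$ elations with centre $z$ and axis $k$. It sends a point $y\in k$ to $qy$. It sends a point $y\notin k$ to $\overline{zy}-z$, where $\overline{zy}$ is the line joining $z$ and $y$.

Define $K_z$ by $K_zz=0$ and $K_zy=\overline{zy}-z$ for $y\ne z$. Let $I_k$ be the coordinate projection onto the points of $k$. Then
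$$S(z,k)=K_z+qI_k-(k-z)(k-z)^T .$$
Put $\Phi(k)=qI_k-kk^T$. For two lines $k,k'$ through $z$, it follows that
$$S(z,k)-S(z,k')=\Phi(k)-\Phi(k')+(k-k')z^T+z(k-k')^T.$$

Take a triangle with vertices $z_1,z_2,z_3$ and opposite sides $k_1,k_2,k_3$. Sum the last identity over $(z,k,k')=(z_i,k_{i+1},k_{i+2})$, with indices modulo 3. The terms in $\Phi$ cancel, so $\Theta+\Theta^T\in R$, where
$$\Theta=k_1(z_3-z_2)^T+k_2(z_1-z_3)^T+k_3(z_2-z_1)^T .$$

Let $g_1$ be a nontrivial elation with centre $z_3$ and axis $k_1$. It fixes $z_2,z_3,k_1,k_2$. It moves $z_1$ to another point of $k_2$, so the line $g_1k_3$ does not contain $z_1$.

Let $g_2$ be a nontrivial elation with centre $z_1$ and axis $k_2$. It fixes $z_1$, $g_1z_1$ and $k_3$, and it moves $g_1k_3$.

Thus $(1-g_2)(1-g_1)$ kills $z_1,z_2,z_3,k_1,k_2$, and
$$(1-g_2)(1-g_1)(\Theta+\Theta^T)=(g_2g_1k_3-g_1k_3)(z_2-z_1)^T .$$
This is a nonzero element of $R$ of the required shape. The group is doubly transitive on lines and on points. Multiplying on the left and right by group elements therefore gives all the others. ∎

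By double transitivity, $V$ is absolutely irreducible. So for $\Lambda\in\mathcal M(q,m)$ we may identify $\Lambda\otimes\mathbb R$, equivariantly and isometrically, with $V\otimes E$.

**Theorem 5.2.** *Every $\Lambda\in\mathcal M(q,m)$ contains $U(B)$ for some admissible $B\subset E$. In particular, $\min\Lambda\le2\mu(B)\le2\gamma_m\sqrt q$.*

*Proof.* Let $C\subset E$ be the group generated by all $v(x)-v(y)$, for $v\in\Lambda$ and $x,y\in P$. Lemma 5.1 gives $A'\otimes C\subset\Lambda$, so $C$ is discrete. It spans $E$ because $\Lambda$ spans $V\otimes E$. So $C$ is a full lattice.

Put $B=C^*$. Then $A\otimes B\subset\Lambda^*=\Lambda$. Integrality of $A\otimes B$ shows that $B$ is integral. Integrality of $A'\otimes C$ shows that $rB^*$ is integral. Hence $B$ is admissible and $U(B)\subset\Lambda$. The bound is (1). ∎

## 6. Proofs of the main results

### Proof of Theorem A

If $(*)$ holds, apply Proposition 3.2 with $B=\mathbb Z^m$.

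Conversely, let $\Lambda\in\mathcal M(q,m)$ and take $B$ from Theorem 5.2. Since $q^2<n<(q+1)^2$, some prime divides $n$ to an odd power. By Lemma 3.1, $m$ is even.

Suppose $m\equiv2\pmod4$. Then $-\det B$ is a square modulo every prime dividing $n$ to an odd power. If $t$ is odd, Lemma 2.2 shows that all these primes are $1$ modulo 4. Hence $n$ is a sum of two squares.

It remains to exclude even $t$. If $p$ is odd, the rank $mq(q+1)$ is $4$ modulo $8$. This is impossible for a definite even unimodular lattice.

If $p=2$, then $n\equiv3\pmod9$. So $-\det B$ is a square modulo 3, which forces $\det B=2^j$ with $j$ odd. As $3\mid q-1$, there is a homology $g\in\mathrm{PGL}_3(q)$ of order 3. It fixes $q+2$ points and has $(q^2-1)/3$ cycles of length 3.

For a finite $\mathbb Z_2[\langle g\rangle]$-module $X$, let $\lambda(X)$ count the composition factors isomorphic to $\mathbb F_4$. This is the unique nontrivial simple module, so it is self-dual. Since $\mathbb F_2^P\cong\mathbb F_2\oplus A/2A$, we have $\lambda(A/2A)=(q^2-1)/3$.

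Put $T=A\otimes B\otimes\mathbb Z_2\subset\Lambda_2$. Then $T^*/T\cong A\otimes(B^*/B)$, so $\lambda(T^*/T)=j(q^2-1)/3$ is odd. But $T^*/\Lambda_2$ is dual to $\Lambda_2/T$, so $\lambda(T^*/T)$ is even. This is a contradiction. ∎

### Proof of Theorem B

By Lemma 2.2, $t=2h+1$ is odd. Checking the prime powers below 12 shows that $q=3$, $q=8$ or $q\ge12$.

*The value is attained.* For $q=3$ we have $\beta(3)=2$, and the Leech lattice lies in $\mathcal M(3,2)$ by [Ba].

Let $q>3$, and let $B$ be an integral binary lattice of determinant $q$ and minimum $\beta(q)$. The formula for the inverse of a $2\times2$ matrix shows that $rB^*$ is isometric to $B$. So $B$ is admissible, and
$$\mu(B)=\beta(q)\le2\sqrt{q/3}.$$
Hence $\mu(B)^2\le2q$. Also $\mu(B)\le q/4+1$: for $q\ge12$ we have $2\sqrt{q/3}\le q/4+1$, and $\beta(8)=3$. Proposition 3.2 and Theorem 4.1 now give a lattice of minimum $2\beta(q)$.

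*The value is not exceeded.* By Theorem 5.2, it suffices to prove $\mu(B)\le\beta(q)$ for every admissible binary $B$.

The lattice $rB^*$ is admissible, has the same value of $\mu$, and has determinant $q^2/\det B$. So we may assume $\det B\le q$. Multiplying the form on $B$ by a nonnegative power of $p$ gives an integral lattice of determinant $q$ or $q/p$, with minimum at least $\mu(B)$.

In the first case we are done. In the second, $\mu(B)\le(2/\sqrt3)p^h$. But $\beta(q)\ge\frac32p^h$, as shown by the Gram matrices
$$p^h\begin{pmatrix}2&1\\1&(p+1)/2\end{pmatrix}\quad(p\text{ odd}),\qquad 2^{h-1}\begin{pmatrix}3&1\\1&3\end{pmatrix}\quad(p=2,\ h\ge1).$$
So $\mu(B)\le\beta(q)$ in this case too.

*Asymptotics.* We use Duke's theorem [Du], extended to nonfundamental discriminants in [CU]. It states that the points of $\mathrm{SL}_2(\mathbb Z)\backslash\mathbb H$ attached to primitive positive binary forms of discriminant $d$ become equidistributed for hyperbolic measure as $d\to-\infty$.

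Forms of discriminant $-4q$ are the norm forms of integral binary lattices of determinant $q$. So we can choose such lattices whose shapes tend to the hexagonal one. Thus $\beta(q)/\sqrt q\to2/\sqrt3$. ∎

### Proof of Corollary C

For $q=3^{2h+1}$ we have
$$n=(q-1)^2+(3^{h+1})^2 .$$
The Gram matrix $3^h\begin{pmatrix}2&1\\1&2\end{pmatrix}$ has determinant $q$ and minimum $2\sqrt{q/3}$. So $\beta(q)=2\sqrt{q/3}$, and Theorem B applies. ∎

### Proof of Theorem D

The upper bound is Theorem 5.2. For the constructions, take a positive definite Hermitian matrix
$$H=\begin{pmatrix}a&z\\\bar z&c\end{pmatrix},\qquad a,c\in\mathbb Z,\quad z\in\mathbb Z[i],\quad ac-|z|^2=q.$$
Let $B$ be $\mathbb Z[i]^2$ with the integral form $\operatorname{Re}(\bar u^THu')$.

The lattice $rB^*$ is given in the same way by $qH^{-1}$. It is isometric to $B$ via $(u_1,u_2)\mapsto(\bar u_2,-\bar u_1)$. So $B$ is admissible and $\mu(B)=\min B$.

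Over $\mathbb Q$, the form on $B$ is $\langle a,a,q/a,q/a\rangle$. If $t$ is even, this is equivalent to $\langle a,a,a,a\rangle$. That in turn is equivalent to $\langle1,1,1,1\rangle$, via multiplication by a rational quaternion of norm $a$. So Proposition 3.2 applies for every $t$.

By (1), $\mu(B)\le\sqrt{2q}$, and $\sqrt{2q}\le q/4+1$ for $q\ge25$. For such $q$, Theorem 4.1 gives a lattice of minimum $2\min B$. It remains to choose $H$.

The matrix $H_0=\begin{pmatrix}2&1+i\\1-i&2\end{pmatrix}$ has determinant 2 and defines an even lattice of minimum 2. For $q=2^{2h+1}$, take $H=2^hH_0$. Then $\min B=\sqrt{2q}$, which proves the last assertion.

For general large $q$, use the prime number theorem to choose a prime $a\nmid2q$ with $a/\sqrt{2q}\to1$. The congruence $x^2+y^2\equiv-q\pmod a$ has $a\pm1$ solutions.

Write $e_a(u)=\exp(2\pi iu/a)$. For $(\xi,\eta)\not\equiv(0,0)$, detect the congruence by additive characters and evaluate the two Gauss sums. This gives
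$$\sum_{x^2+y^2\equiv-q}e_a(\xi x+\eta y)=\pm\sum_{s\in\mathbb F_a^\times}e_a\big(qs-(\xi^2+\eta^2)(4s)^{-1}\big).$$
By Weil's bound for Kloosterman sums [We], the right side has absolute value at most $2\sqrt a$. By Weyl's criterion, the points $(x/a,y/a)$ become equidistributed modulo 1.

Choose solutions with $x/a\to\frac12$ and $y/a\to\frac12$. Put $z=x+iy$ and $c=(q+|z|^2)/a$. Then $H/a\to H_0/2$. By continuity of the minimum, $\min B\sim a\sim\sqrt{2q}$. ∎

## 7. The Lorentzian lattices

Let $t=2h+1$, $\theta=\sqrt{-p}$ and $\varpi=p^h\theta=\sqrt{-q}$. Let $\mathcal O$ be the ring of integers of $\mathbb Q(\theta)$.

For any plane $\Pi$ of order $q$, let $X=\mathbb Z^{1,n}$ have an orthogonal basis consisting of $e_\infty$, of norm 1, and $e_x$ for $x\in P$, of norm $-1$. Extend the form to a Hermitian form over $\mathbb Q(\theta)$, linear in the second variable, and write $\vee$ for Hermitian duals.

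The vectors $\varpi e_x$, for points $x$, and $u_k=\sum_{x\in k}e_x-e_\infty$, for lines $k$, have the inner products of Basak's point and line generators. Let $L(\Pi)$ be their $\mathcal O$-span. For a Desarguesian plane of prime order this is his lattice $L_q$, which he proved is $\varpi$-modular.

**Proposition 7.1.** *For every plane $\Pi$ of order $p^t$ with $t$ odd, $L(\Pi)$ lies in an $\operatorname{Aut}\Pi$-invariant $\mathcal O$-lattice $\widetilde L$ of signature $(1,n)$ with $\widetilde L=\varpi\widetilde L^\vee$.*

*Proof.* The vectors $u_k$ and $\sum_xe_x-(q+1)e_\infty$ are pairwise orthogonal and have norms $\pm q$. So their $\mathbb Z$-span $Y$ satisfies $Y=qY^*$. Then $Z=p^{-h}Y$ satisfies $Z=pZ^*$.

Lemma 2.1, applied to $pX$ and $Z$, gives an invariant lattice $X_1$ with $pX\subset X_1=pX_1^*\subset X$. Thus $X_1/pX$ is its own orthogonal complement in $X/pX=\mathcal OX/\theta\mathcal OX$. Its preimage $Z_1\subset\mathcal OX$ therefore satisfies $Z_1=\theta Z_1^\vee$. Hence $\theta^hZ_1$ is invariant and $\varpi$-modular.

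All inner products in $L(\Pi)$ lie in $\varpi\mathcal O$, so $L(\Pi)\subset\varpi L(\Pi)^\vee$. Apply Lemma 2.1 to $L(\Pi)$ and $\theta^hZ_1$, with the involution $W\mapsto\varpi W^\vee$. ∎

## References

[Ab] K. Abdukhalikov, *Doubly transitive groups and lattices*, J. Math. Sci. 93 (1999), 809–823.

[Ba] T. Basak, *Modular lattices from finite projective planes*, J. Théor. Nombres Bordeaux 26 (2014), 269–279; arXiv:1210.2431.

[BI] B. Bagchi and S. P. Inamdar, *Projective geometric codes*, J. Combin. Theory Ser. A 99 (2002), 128–142.

[BM] T. Basak and J. McCammond, *Lorentzian lattices from graphs*, arXiv:2611.35602 (2026).

[Ch] R. Chapman, *Conference matrices and unimodular lattices*, arXiv:math/0007116.

[CS] J. H. Conway and N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, 3rd ed., Springer, 1999.

[CU] L. Clozel and E. Ullmo, *Équidistribution des points de Hecke*, in *Contributions to Automorphic Forms, Geometry, and Number Theory*, Johns Hopkins Univ. Press, 2004, 193–254.

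[Du] W. Duke, *Hyperbolic distribution problems and half-integral weight Maass forms*, Invent. Math. 92 (1988), 73–90.

[La] E. S. Lander, *Symmetric Designs: An Algebraic Approach*, Cambridge Univ. Press, 1983.

[We] A. Weil, *On some exponential sums*, Proc. Nat. Acad. Sci. USA 34 (1948), 204–207.
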